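# Regge Calculus from Teleparallel Gravity: Exact Equivalence and Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simplicial action for the teleparallel equivalent of general relativity whose only variables are Minkowski vectors attached to the edges of a triangulation. Torsion is measured by Burgers vectors, the closure failures of the triangles. Each 4-simplex contributes an explicit function of its ten edge vectors, of second order in its Burgers vectors. We prove that the total is exactly Regge's action, up to a boundary term, and that its density converges to the teleparallel Lagrangian. We then prove a lattice counterpart of Lovelock's theorem. If an action is a sum of $C^2$ functions of single simplices and their faces, is locally Lorentz invariant, and has all flat triangulations as solutions, then near flat space its field equations are exactly a constant multiple of Regge's.

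## 1. Introduction

Regge calculus [1] describes spacetime by flat simplices glued along their faces. Curvature sits on the triangles, and the action is the sum of their areas times their deficit angles. The method extends to Lorentzian signature [2], and in Riemannian signature the action is known to converge to the Einstein–Hilbert action [3].

Torsion has been added to this scheme in several ways [4, 5, 6], most recently by Yan, Ding, Ma and Zhang [7]. These are lattice versions of first-order or Einstein–Cartan gravity, in which torsion accompanies curvature.

In teleparallel gravity [8] torsion alone carries the gravitational field. Pereira and Vargas [9] proposed the simplicial action $(16\pi G)^{-1}\sum A\,b^2/\Sigma^*$, where $b$ is a Burgers vector measured around a Voronoi polygon of area $\Sigma^*$. They assumed that it equals Regge's action, and deduced the relation $\varepsilon=b^2/2\Sigma^*$ for the deficit angle. Their field equation rests on this relation. It cannot hold for every tetrad, since a position-dependent Lorentz transformation of the Minkowski tetrad produces arbitrary torsion at a point and no curvature. Later work has placed the translational connection directly on a lattice [10], discretized the teleparallel phase space [11], and applied the action of [9] to cosmology [12]. To our knowledge, no simplicial teleparallel action has been proved to be exactly equivalent to Regge's.

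A second question is whether Regge's action is the only possibility. In the continuum, Lovelock's theorem [13] singles out Einstein's equations, and local Lorentz invariance singles out the teleparallel Lagrangian among those quadratic in torsion [14]. The closest lattice result that we know is due to Washburn and Allahyarov [15]. They consider actions $\sum\varphi(A)\,\varepsilon$ and show, with computer algebra, that all flat configurations of the Kuhn lattice are solutions only if $\varphi$ is proportional to $A$.

We address both questions. The equivalence assumed in [9] becomes a theorem for a different action, with Burgers vectors taken around the triangles themselves. For uniqueness we impose the flatness condition of [15] on all triangulations, but we do not assume that the action is built from areas or angles, or even that it is a function of lengths term by term.

Section 2 fixes the continuum notation. Section 3 constructs the action and its field equation, and section 4 gives the continuum limit. Uniqueness is proved in section 5. Section 6 discusses the scope of the results.

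## 2. Teleparallel equivalent of general relativity

Let $V$ be Minkowski space, with metric $\eta=\mathrm{diag}(+,-,-,-)$ and product $u\cdot v$. Let $E_a$ be an orthonormal basis and $E^a$ its dual basis. A tetrad $h^a=h^a{}_\mu dx^\mu$ has torsion $T^a=dh^a$, with frame components $T^a{}_{bc}$. The action is [8]

$$
\frac1{16\pi G}\int\mathbb T\,\det h\;d^4x,\qquad
\mathbb T=\tfrac14T_{abc}T^{abc}+\tfrac12T_{abc}T^{cba}-T^a{}_{ba}T^{cb}{}_c. \tag{1}
$$

It differs from the Einstein–Hilbert action by a surface term.

The contorsion is the unique linear map $K:V\to\mathfrak{so}(V)$ with $T(u,v)=K(u)v-K(v)u$. In components, $T_{abc}=K_{acb}-K_{abc}$ and $K_{abc}=-K_{bac}$. Put $k_b=K^a{}_{ba}$, $I_1=K_{abc}K^{abc}$ and $I_2=K_{abc}K^{bca}$. Then

$$
T^a{}_{ba}=-k_b,\qquad T_{abc}T^{abc}=2I_1+2I_2,\qquad T_{abc}T^{cba}=-I_1-3I_2,
$$

and therefore

$$
\mathbb T=-k\cdot k-I_2. \tag{2}
$$

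## 3. Discrete torsion and simplicial field equation

We write $\sigma,\tau,f,p$ for 4-simplices, tetrahedra, triangles and edges. The barycentre of a face $\rho$ is $c_\rho$.

We first need the angles of one simplex. Let $\lambda_0,\dots,\lambda_4$ be its barycentric coordinates, $\tau_i$ the tetrahedron opposite vertex $i$, and $f=\tau_i\cap\tau_j$. A constant Lorentzian metric on $\sigma$ is *regular* if it is non-degenerate on every tetrahedron and triangle. Write it as the pull-back of $\eta$ by a linear isomorphism $M$ onto $V$, and define $n_i\in V$ by $n_i\cdot Mv=d\lambda_i(v)$. Set

$$
\gamma_{ij}=n_i\cdot n_j,\qquad \Delta=\gamma_{ii}\gamma_{jj}-\gamma_{ij}^2 .
$$

Then $\sum_in_i=0$, and regularity means that $\gamma_{ii}\ne0$ and $\Delta\neq0$. The area of $f$ is $A_f=12|\sigma|\sqrt{|\Delta|}$, where $|\sigma|$ is the volume. The angle at $f$ is

$$
\theta_f=\frac\pi2-\arctan\frac{\gamma_{ij}}{\sqrt\Delta}\quad(\Delta>0),\qquad
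\theta_f=\frac12\ln\left|\frac{\gamma_{ij}-\sqrt{-\Delta}}{\gamma_{ij}+\sqrt{-\Delta}}\right|\quad(\Delta<0). \tag{3}
$$

For a timelike triangle ($\Delta>0$) this is the ordinary dihedral angle. For a spacelike one it is the difference of the rapidities $\frac12\ln|n^+/n^-|$ of the two normals, taken in a fixed sense of rotation. Here $n^\pm$ are null components in the plane normal to $f$. Hence the angles of simplices that fit around a triangle in $V$ add up to $\Theta_f=2\pi$ in the first case and to $\Theta_f=0$ in the second.

In both cases, differentiation gives

$$
\sqrt{|\Delta|}\,d\theta_f=-d\gamma_{ij}+\frac{\gamma_{ij}}2\left(\frac{d\gamma_{ii}}{\gamma_{ii}}+\frac{d\gamma_{jj}}{\gamma_{jj}}\right). \tag{4}
$$

Summing over $i<j$ and using $\sum_j\gamma_{ij}=0$ yields the Schläfli identity

$$
\sum_{f\subset\sigma}A_f\,d\theta_f=0. \tag{5}
$$

Let $m_{ij}=n_j-(\gamma_{ij}/\gamma_{ii})n_i$ be the part of $n_j$ tangent to $M\tau_i$, so that $m_{ij}\cdot m_{ij}=\Delta/\gamma_{ii}$. Since $dn_i\cdot v=-n_i\cdot dM\,M^{-1}v$, equation (4) can also be written

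$$
d\theta_f=\alpha_{\tau_if}+\alpha_{\tau_jf},\qquad
\alpha_{\tau_if}=\hat n_i\cdot dM\,M^{-1}\hat m_{ij}, \tag{6}
$$

where hats denote unit vectors. The form $\alpha_{\tau f}$ depends only on the restriction of $M$ to $\tau$ and on the side of $\tau$ on which the simplex lies. It changes sign with that side.

A *simplicial tetrad* on a triangulated compact 4-manifold assigns a nonzero vector $e_{ij}=-e_{ji}\in V$ to each oriented edge. We put $e_{ii}=0$. The squared lengths and the Burgers vectors are

$$
s_{ij}=e_{ij}\cdot e_{ij},\qquad b_{ijk}=e_{ij}+e_{jk}+e_{ki}. \tag{7}
$$

If $e_p=\int_ph^a$, then $b_f=\int_fT^a$. We call the tetrad *torsion-free* on a simplex if all its Burgers vectors vanish there.

The tetrad gives two ways to measure an angle. The first uses the flat metric on $\sigma$ with squared edge lengths $s_{ij}$. We denote its areas and angles by $A_f$ and $\theta_{f\sigma}$.

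The second *develops* the simplices around $f$ into $V$, by placing each of their vertices $j$ at

$$
X^f_j=\frac13\sum_{k\in f}e_{kj}. \tag{8}
$$

Let $\phi_{f\sigma}$ be the angle at $f$ of the developed simplex. The linear part of the development is $M_f=M(c_f)$, where

$$
M(y)=\sum_{k,l}\lambda_k(y)\,e_{kl}\,d\lambda_l \tag{9}
$$

is the Whitney interpolant [16] of the tetrad. The restriction of $M_f$ to a tetrahedron $\tau\supset f$ involves only the edges of $\tau$. The two measurements differ only through the Burgers vectors, because

$$
e_{ij}=X_j^f-X_i^f+\frac13\sum_{k\in f}b_{kij}. \tag{10}
$$

We call the tetrad *admissible* if the following conditions hold:

- All these metrics are regular, and on each simplex they agree on the causal type of every triangle and tetrahedron.
- In each development, adjacent simplices lie on opposite sides of their common tetrahedron.
- The development around each interior triangle winds exactly once.

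These conditions are open. They hold for the edge vectors of any triangulation in $V$ by regular simplices.

The simplicial teleparallel action is now defined by

$$
\boxed{\;S=\frac1{8\pi G}\sum_\sigma L_\sigma,\qquad
L_\sigma=\sum_{f\subset\sigma}A_f\,(\phi_{f\sigma}-\theta_{f\sigma}).\;} \tag{11}
$$

Each $L_\sigma$ is an analytic function of the ten edge vectors of $\sigma$, homogeneous of degree two. By (10), it vanishes when $\sigma$ is torsion-free.

Around an interior triangle the developed simplices fit together in $V$, so $\sum_\sigma\phi_{f\sigma}=\Theta_f$. The Regge deficit angle $\varepsilon_f=\Theta_f-\sum_\sigma\theta_{f\sigma}$ is therefore

$$
\varepsilon_f=\sum_{\sigma\supset f}(\phi_{f\sigma}-\theta_{f\sigma}). \tag{12}
$$

Together with (10), this is the exact relation between curvature and dislocation that replaces the one assumed in [9].

For a boundary triangle, define $\Theta_f=\sum_\sigma\phi_{f\sigma}$. By (6), the contributions of interior tetrahedra to $d\Theta_f$ cancel in pairs. So $\Theta_f$ does not change when interior edge vectors are varied. Regrouping (11) by triangles, and varying with the help of (5) and $ds_p=2e_p\cdot de_p$, we obtain the first result.

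**Theorem 1.** *For every admissible tetrad,*

$$
8\pi G\,S=\sum_{f\ \mathrm{interior}}A_f\,\varepsilon_f+\sum_{f\ \mathrm{boundary}}A_f\Big(\Theta_f-\sum_{\sigma\supset f}\theta_{f\sigma}\Big). \tag{13}
$$

*This is Regge's action with the Hartle–Sorkin boundary term [17], up to a function of the boundary edge vectors. It is invariant under independent Lorentz transformations $e_p\to\Lambda_pe_p$ of the interior edges, continuously connected to the identity through admissible tetrads. For an interior edge,*

$$
\frac{\partial S}{\partial e_p}=\frac1{4\pi G}\Big(\sum_{f\supset p}\varepsilon_f\,\frac{\partial A_f}{\partial s_p}\Big)\,e_p. \tag{14}
$$

*The four teleparallel field equations of an edge are thus equivalent to its single Regge equation.*

## 4. Continuum limit

It remains to show that $L_\sigma$ is a teleparallel Lagrangian. Let $\sigma\subset V$ be a regular simplex with vertices $x_i$. We write $x$ for its torsion-free tetrad $x_{ij}=x_j-x_i$, and consider $e=x+\beta$.

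The interpolant (9) is then $1+B(y)$, with $B$ linear in $\beta$. Its exterior derivative $T$ is a constant $V$-valued two-form, and (9) gives

$$
b_{ijk}=\tfrac12T(x_{ij},x_{ik}),\qquad B(y)-B(y')=\tfrac12T_{y-y'}, \tag{15}
$$

where $T_u=T(u,\cdot)$. The Burgers vectors of a simplex therefore carry exactly the 24 components of a torsion tensor.

Let $\Phi_\tau=\sum_{f\subset\tau}A_f\alpha_{\tau f}$, with $\alpha_{\tau f}$ evaluated on $M_f$. This is a one-form on the space of edge vectors of $\tau$ alone, and it changes sign with the side of $\tau$. By (5) and (6),

$$
dL_\sigma=\sum_{\tau\subset\sigma}\Phi_\tau+\sum_{f\subset\sigma}(\phi_{f\sigma}-\theta_{f\sigma})\,dA_f. \tag{16}
$$

*First order.* Fix $\tau=\tau_i$ and put $u_j=x_j-c_\tau$. The triangle $f=\tau_i\cap\tau_j$ has barycentre $c_\tau-u_j/3$, so

$$
B(c_f)=B(c_\tau)-\tfrac16T_{u_j}. \tag{17}
$$

At $e=x$ we find

$$
\Phi_\tau[\beta]=12|\sigma|\sum_{j\ne i}n_i\cdot\Big(B(c_\tau)m_{ij}-\tfrac16T(u_j,m_{ij})\Big).
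$$

The first sum vanishes because $\sum_{j\neq i}m_{ij}=0$. The second vanishes because $T$ is antisymmetric, while $\sum_{j\ne i}u_j\otimes m_{ij}$ is the orthogonal projector onto $\tau$ and hence symmetric.

Thus $\Phi_\tau=0$ whenever $\tau$ is torsion-free, and $dL_\sigma=0$ whenever $\sigma$ is torsion-free. The Hessian of $L_\sigma$ consequently annihilates torsion-free variations, and

$$
L_\sigma(x+\beta)=Q_\sigma(T)+O(|\beta|^3)
$$

for a quadratic form $Q_\sigma$.

*Second order.* We may compute $Q_\sigma$ with any $\beta$ that has the given $T$. Let $K$ be the contorsion of $T$, and take

$$
\omega(y)=K(y-c_\sigma),\qquad \beta_p=\omega(c_p)\,x_p=\int_p\omega(y)\,dy .
$$

By Stokes' theorem, this $\beta$ has torsion $T$. Along the path $e_p(t)=\exp(t\,\omega(c_p))\,x_p$ all lengths are constant, so only the first sum in (16) contributes.

Let $D_\tau(\beta,\beta')$ be the derivative of $\Phi_\tau[\beta']$ at $x$ in the direction $\beta$. It vanishes if $\beta$ is torsion-free on $\tau$. Differentiating (16) along the path gives

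$$
2Q_\sigma=\sum_\tau D_\tau(\beta,\beta).
$$

On $\tau$, write $\beta=\beta^\tau+\omega_\tau x$, where $\omega_\tau=\omega(c_\tau)$ and $\beta^\tau_p=K(c_p-c_\tau)x_p$. Since $\omega_\tau x$ is torsion-free,

$$
D_\tau(\beta,\beta)=D_\tau(\beta^\tau,\beta^\tau)+D_\tau(\beta,\omega_\tau x). \tag{18}
$$

The first term depends only on $\tau$ and $T$. Because $\Phi_\tau=0$ at $x$, the second is the derivative in the direction $\beta$ of

$$
\Phi_\tau[\omega_\tau e]=\sum_{f\subset\tau}A_f\;\hat n\cdot\omega_\tau\hat m. \tag{19}
$$

Split $A_f=\hat A_f+(A_f-\hat A_f)$, where $\hat A_f$ is the area of the developed triangle $M_ff$.

The difference $A_f-\hat A_f$ vanishes when $b_f=0$. Its derivative $\delta_f$ therefore depends only on $f$ and $T$. For any $\omega\in\mathfrak{so}(V)$, the number $\hat n_i\cdot\omega\hat m_{ij}=n_i\cdot\omega n_j/\sqrt{|\Delta|}$ is antisymmetric in $i,j$. In the sum over $\tau$ we may thus replace $\omega_\tau$ by $\omega_\tau-\omega(c_f)=K(c_\tau-c_f)$ in this contribution. Together with the first term of (18), it adds $\sum_\tau F_\tau(T)$ to $Q_\sigma$, where

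$$
F_\tau(T)=\tfrac12D_\tau(\beta^\tau,\beta^\tau)+\tfrac12\sum_{f\subset\tau}\delta_f\;\hat n\cdot K(c_\tau-c_f)\,\hat m. \tag{20}
$$

For the remaining contribution, keep $n_i$ and $|\sigma|$ at their values for $x$, and let a dagger denote the $\eta$-adjoint. Then

$$
\hat A_f\;\hat n\cdot\omega_\tau\hat m=12|\sigma|\det M_f\;(M_f^{\dagger-1}n_i)\cdot\omega_\tau(M_f^{\dagger-1}n_j).
$$

Its derivative is $12|\sigma|R(B(c_f),n_j)$, with

$$
R(B,v)=(\operatorname{tr}B)\,n_i\cdot\omega_\tau v-B^\dagger n_i\cdot\omega_\tau v-n_i\cdot\omega_\tau B^\dagger v .
$$

Note that $R(B,n_i)=0$ for all $B$. Insert (17), and use $\sum_jn_j=0$ and $\sum_ju_j\otimes n_j=E_a\otimes E^a$, both summed over all five vertices. The sum over $f\subset\tau_i$ becomes

$$
-2|\sigma|\,R(T_{E_a},E^a).
$$

This expression is bilinear in $n_i$ and $\omega_{\tau_i}=-\frac14K(x_i-c_\sigma)$. Since $\sum_i(x_i-c_\sigma)\otimes n_i=E_c\otimes E^c$, its sum over $i$ is

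$$
\frac{|\sigma|}2\Big(T^b{}_{ab}K^{ca}{}_c-T_{cab}K^{bac}-K^{cb}{}_c\,T^a{}_{ab}\Big)
=\frac{|\sigma|}2\big(-k\cdot k-2I_2-k\cdot k\big).
$$

By (2), this equals $|\sigma|\,\mathbb T$. We have proved the following.

**Theorem 2.** *Near every regular torsion-free simplex,*

$$
L_\sigma(x+\beta)=\tfrac12|\sigma|\,\mathbb T(T)+\sum_{\tau\subset\sigma}F_\tau(T)+O(|\beta|^3). \tag{21}
$$

*The quadratic form $F_\tau$ depends only on the tetrahedron $\tau$, up to translation, and on the side on which $\sigma$ lies. It is smooth in $\tau$, scales as the fourth power of its size, and changes sign with the side.*

Now let $h$ be a $C^2$ tetrad with $\det h>0$ on a compact polyhedron $\Omega$ in a coordinate chart. Triangulate $\Omega$ by simplices of diameters $\ell_\sigma\le\ell$, and put $e_p=\int_ph^a$.

We call a family of such triangulations *uniformly regular* if the simplices $h(c_\sigma)\sigma/\ell_\sigma\subset V$ stay, up to translation, in a compact set of regular simplices. For example, a generic linear image of the standard triangulated cubic lattice is uniformly regular wherever $h$ is close enough to a constant.

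On $\sigma$ take $x=h(c_\sigma)\sigma$, so that $\beta=O(\ell_\sigma^2)$. Likewise, the development (8) differs by $O(\ell_\sigma^2)$ from the linear map $h(c_f)$, up to translation. The tetrad is therefore admissible for small $\ell$.

By Stokes' theorem, the $T$ of (15) differs by $O(\ell_\sigma)$ from the continuum torsion at $c_\sigma$. By homogeneity and compactness, the remainder in (21) is $O(\ell_\sigma^5)$. Evaluating $F_\tau$ with the tetrad and torsion at $c_\tau$ instead of $c_\sigma$ costs another $O(\ell_\sigma^5)$. Hence

$$
L_\sigma=\tfrac12\int_\sigma\mathbb T\det h\;d^4x+\sum_{\tau\subset\sigma}\tilde F_{\tau\sigma}+O(\ell_\sigma^5), \tag{22}
$$

where $\tilde F_{\tau\sigma}=O(\ell_\sigma^4)$ takes opposite values on the two simplices sharing $\tau$.

Multiply by $\psi(c_\sigma)$, with $\psi$ Lipschitz, and sum over $\sigma$. Each interior tetrahedron leaves $O(\ell_\sigma^5)$, and $\sum\ell_\sigma^5=O(\ell)$. Each boundary tetrahedron leaves $O(\ell_\sigma^4)$, and these add up to $O(\ell)$ because $\partial\Omega$ has finite volume. This gives the continuum limit.

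**Theorem 3.** *For a uniformly regular family and every Lipschitz function $\psi$ on $\Omega$,*

$$
\frac1{8\pi G}\sum_\sigma\psi(c_\sigma)L_\sigma=\frac1{16\pi G}\int_\Omega\psi\,\mathbb T\det h\;d^4x+O(\ell). \tag{23}
$$

Because $\psi$ is arbitrary, this identifies the density itself. The terms of (11), grouped by simplices, converge to the torsion scalar with no divergence added.

The field equation also takes the usual teleparallel form. On each simplex write

$$
e_{ij}=X_j^\sigma-X_i^\sigma+\tfrac15\sum_kb_{kij},\qquad X_j^\sigma=\tfrac15\sum_ke_{kj},
$$

and regard $S$ as a function of the $X^\sigma$ and the $b_f$. Let $H_f=\partial S/\partial b_f$, and let $J_p$ be the derivative with respect to $e_p$ through the $X^\sigma$ alone. The field equation is

$$
\sum_{f\supset p}[f:p]\,H_f+J_p=0, \tag{24}
$$

with $[f:p]=\pm1$ the incidence number.

By Theorem 2, the superpotential $H_f$ is of first order in the Burgers vectors and the energy–momentum current $J_p$ is of second order. Sum (24) over the edges leaving an interior vertex. Each $H_f$ occurs twice with opposite signs, so $\sum_pJ_p=0$. The current is exactly conserved on solutions.

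## 5. Uniqueness of the simplicial action

A *flat triangulation* $\mathcal K$ is a finite complex in $V$ consisting of regular 4-simplices and their faces. Its own edge vectors form a torsion-free tetrad $x$. An edge is *interior* if its midpoint lies in the interior of the region covered by $\mathcal K$.

A *local action* has the form

$$
S'(\mathcal K,e)=\sum_{\rho\in\mathcal K}\mathcal L_{\dim\rho}(e|_\rho), \tag{25}
$$

where $\rho$ runs over edges, triangles, tetrahedra and 4-simplices. Each $\mathcal L_d$ is a function of the edge vectors of one $d$-simplex, independent of the numbering of its vertices. We assume that it is $C^2$ near the torsion-free values of every $d$-face of a regular simplex.

We require, for every flat triangulation:

- **(A) Local Lorentz invariance.** Near $x$, the action is unchanged by a small Lorentz transformation of the vector of any one interior edge.
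- **(B) Flat space is a solution.** At $e=x$, the action is stationary with respect to all interior edge vectors.

The action (11) has these properties. Every action that is a sum of $C^2$ functions of the edge lengths of single simplices and faces is local and satisfies (A).

Call a set of at least five points *generic* if any five of them span a regular simplex. Genericity is the non-vanishing of finitely many nonzero polynomials. Generic sets are thus open and dense, and a generic set stays generic when almost any point is added.

*Step 1: six points.* For generic $x_0,\dots,x_5$, let $\sigma_k$ be the simplex omitting $x_k$, and put $a_k=(-1)^k\det\sigma_k$. Here the determinant of an ordered simplex is that of the four edge vectors leaving its first vertex. Then

$$
a_k\ne0,\qquad\sum_ka_k=0,\qquad\sum_ka_kx_k=0 .
$$

The simplices with $a_k>0$ and those with $a_k<0$ form two triangulations $\mathcal K_\pm$ of the convex hull, with the same boundary [18]. Define

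$$
W(e)=S'(\mathcal K_+,e)-S'(\mathcal K_-,e). \tag{26}
$$

Add five further generic points whose convex hull contains the first six in its interior. Join them, one at a time, to the boundary tetrahedra visible from them. This adds the same faces to $\mathcal K_+$ and $\mathcal K_-$, leaves $W$ unchanged, and makes every original edge interior.

Near a nonzero vector, the Lorentz orbits are the level sets of $e_p\cdot e_p$. By (A), therefore, $W=w(s)$ near $x$, with $w$ a $C^2$ function of the fifteen squared lengths. By (B), $dw=0$ on the set $Z$ of squared lengths of nearby six-point configurations in $V$.

The differential of $x\mapsto s$ has as kernel the ten infinitesimal isometries, so its rank is $24-10=14$. Its image satisfies

$$
\sum_{i<j}a_ia_j\,\delta s_{ij}=\sum_{i,j}a_ia_j\,(x_i-x_j)\cdot(\delta x_i-\delta x_j)=0 .
$$

Thus $Z$ is a hypersurface with conormal $a_ia_j$. Since $dw$ vanishes along $Z$, the Hessian of $w$ annihilates the tangent space of $Z$. Hence, on $Z$,

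$$
\frac{\partial^2w}{\partial s_{ij}\,\partial s_{kl}}=\mu(x)\,a_ia_ja_ka_l. \tag{27}
$$

Put $P(x)=\mu(x)\,a_0a_1\cdots a_5$. This is a continuous function of generic six-point configurations, and it depends linearly on the action. It is invariant under translations and small Lorentz transformations.

*Step 2: assigning faces to simplices.* We use a half-open decomposition, as in [19]. Choose a point $o$ outside the hyperplanes of all tetrahedra under consideration. Say that a face $\rho\subset\sigma$ *belongs to* $\sigma$ if a short segment from $c_\rho$ towards $o$ enters $\sigma$. Let $\mathcal M(\sigma)$ be the sum of the terms $\mathcal L$ of the faces belonging to $\sigma$, including $\sigma$ itself.

In a flat triangulation, a face belongs to exactly one simplex unless its segment leaves the region. That can happen only for boundary faces, and it happens for the same faces in $\mathcal K_+$ and $\mathcal K_-$. Therefore $S'=\sum_\sigma\mathcal M(\sigma)$ up to boundary terms, and

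$$
W=\sum_{k=0}^5(-1)^k\widetilde{\mathcal M}(\sigma_k),\qquad
\widetilde{\mathcal M}(\sigma)=\operatorname{sgn}(\det\sigma)\,\mathcal M(\sigma). \tag{28}
$$

The function $\widetilde{\mathcal M}$ is alternating in the vertices.

*Step 3: seven points.* Take generic $x_0,\dots,x_6$. Let $w^{(j)},a^{(j)},\mu^{(j)},P^{(j)}$ refer to the six points other than $x_j$. By (28), each simplex occurs twice with opposite signs in the sum below, so

$$
\sum_{j=0}^6(-1)^jw^{(j)}=0. \tag{29}
$$

Put $C_{ij}=(-1)^ja_i^{(j)}$ and $C_{jj}=0$. For $i<j$, the entry $C_{ij}$ is $(-1)^{i+j}$ times the determinant of the simplex omitting $x_i$ and $x_j$. Moreover $C_{ji}=-C_{ij}$.

Fix three indices $j,k,l$, and divide the other four into two disjoint edges. Differentiate (29) with respect to the squared lengths of these two edges. Only the terms $j,k,l$ survive. By (27), term $j$ is

$$
(-1)^j\mu^{(j)}\prod_{i\notin\{j,k,l\}}C_{ij}=\frac{(-1)^jP^{(j)}}{C_{kj}C_{lj}} .
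$$

Clearing denominators gives

$$
(-1)^jC_{kl}P^{(j)}+(-1)^kC_{lj}P^{(k)}+(-1)^lC_{jk}P^{(l)}=0. \tag{30}
$$

For any function $u$ on $V$, the expression $P_u(x)=\sum_ia_iu(x_i)$ also satisfies (30). Indeed, the coefficients of the $u(x_i)$ on the left side form an affine dependence of the seven points. They vanish at $i=j,k,l$ by antisymmetry of $C$. The other four points are affinely independent, so all the coefficients vanish.

*Step 4: determination of $P$.* Fix a regular simplex $z=(z_0,\dots,z_4)$. Put $u(z_i)=0$, and put $u(y)=P(z,y)/a_5(z,y)$ whenever $(z,y)$ is generic.

Suppose the eleven points $(z,x)$ are generic. We claim that $P=P_u$ on each ordered subset of six of them. This holds by definition when the subset contains all five $z_i$.

Any other subset contains at least two of the $x_i$. Add a missing $z_i$ to it, and apply (30) to that point and two of the $x_i$. The two other subsets occurring in (30) each contain one more of the $z_i$. The claim follows by downward induction on the number of $z_i$. Thus $P=P_u$ on an open dense set of configurations.

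The function $u$, defined so far on an open dense set, extends continuously to $V$. Given any $y$, choose $x_0,\dots,x_4$ such that both $(z,x_0,\dots,x_4)$ and $(x_0,\dots,x_4,y)$ are generic. Solving $P=P_u$ for $u(x_5)$ then gives an expression continuous in $x_5$ near $y$. With this extension, $P=P_u$ on all generic configurations.

Now $P_u$ vanishes identically exactly when $u$ is affine. Translation invariance of $P$ therefore shows that $u(\cdot+v)-u$ is affine for every $v\in V$. Averaging over $v$ shows that $u$ differs from a smooth function by an affine one. So $u$ is smooth, its first derivatives are affine, and it is a polynomial of degree at most two. Lorentz invariance forces its quadratic part to be a multiple of $\eta$. We conclude that

$$
P(x)=\kappa\sum_{i=0}^5a_i\;x_i\cdot x_i, \tag{31}
$$

with a single constant $\kappa=\kappa[S']$, linear in $S'$.

For Regge's action, the rank-one form (27) and a factor that vanishes when the six points lie on a sphere were found in the study of Pachner moves [20, 21, 22]. Equation (31) shows that every local action satisfying (A) and (B) has this structure.

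*Step 5: the case $\kappa=0$.* Suppose $\kappa=0$. Then the first and second derivatives of $w$ vanish on $Z$. Since all $a_ia_j\ne0$, every coordinate axis is transversal to $Z$.

A face has at most five vertices, so no term of (26) involves all three edges $01$, $23$ and $45$. We can now integrate three times near $Z$:

1. The derivative $\partial^2w/\partial s_{23}\partial s_{45}$ is independent of $s_{01}$. It vanishes on $Z$, so it vanishes nearby.
2. Hence $\partial w/\partial s_{45}$ is independent of $s_{23}$. It vanishes on $Z$, so it vanishes nearby.
3. Hence $w$ is independent of $s_{45}$. It is locally constant on $Z$, so it is constant nearby.

Thus $W$ is constant near every generic torsion-free configuration.

Let $\mathcal K$ be any flat triangulation. Choose a point $q$ such that $(q,\sigma)$ is generic for all $\sigma\in\mathcal K$, and then choose $o$ as in Step 2. Give the edges from $q$ the fixed vectors $x_i-q$. For a positively oriented $\sigma$, equation (28) yields

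$$
\mathcal M(\sigma)=\sum_{i=0}^4(-1)^i\widetilde{\mathcal M}(q,\tau_i)+\text{constant}.
$$

In the sum over $\sigma$, the interior tetrahedra cancel. Near $x$, therefore, $S'$ does not depend on the interior edge vectors.

*Step 6: normalization.* The action (11) has $\kappa[S]\ne0$. Otherwise Step 5 would give $\sum_\sigma Q_\sigma=0$ for every flat triangulation and every $\beta$ vanishing on its boundary.

Take uniformly regular triangulations of a parallelepiped in $V$, and let $\beta_p=\int_p\psi\,dy$ with $\psi$ smooth and supported in the interior. The torsion is $d\psi\wedge dy$, for which $\mathbb T=-6\,\partial_a\psi\,\partial^a\psi$. By (21) and the cancellation used for (23),

$$
\sum_\sigma Q_\sigma\longrightarrow-3\int\partial_a\psi\,\partial^a\psi\;d^4y .
$$

This is nonzero for suitable $\psi$, a contradiction.

We may therefore put $c=\kappa[S']/\kappa[S]$ and apply Step 5 to $S'-cS$.

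**Theorem 4.** *Let $S'$ be a local action satisfying (A) and (B). There is a constant $c$, the same for all flat triangulations, with the following property. On each of them, in a neighbourhood of its torsion-free tetrad,*

$$
S'=c\,S+(\text{a function of the boundary edge vectors}). \tag{32}
$$

*The field equations of $S'$ there are exactly $c$ times the Regge equations (14).*

The equation of an edge involves only the simplices containing it. The conclusion thus applies, edge by edge, to curved triangulations whose tetrad is close enough to a flat one around each edge.

For actions that depend only on lengths, (A) is automatic. Locality and the existence of the flat solutions are then enough to characterize Regge calculus near flat space.

## 6. Final remarks

The action (11) is a sum of terms of second order in the Burgers vectors, and its density converges to the teleparallel Lagrangian. It agrees with Regge's action exactly, at finite lattice spacing. As in the continuum, local Lorentz invariance holds for the total action, while each term separately is invariant only under constant transformations. Theorem 4 shows that, near flat space, this invariance and the flat solutions leave only the normalization and boundary terms free.

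None of the three structural hypotheses of Theorem 4 can be dropped:

- Without (A), one may add the volume of each simplex times any quadratic invariant of its torsion (15).
- Without (B), one may add the total volume, that is, a cosmological term.
- Without locality, one may add $\sum_fA_f\varepsilon_f^2$, which couples different simplices.

The results have definite limits. Null triangles and tetrahedra are excluded. Theorem 1 concerns admissible tetrads, and we do not claim that every Regge geometry with large deficit angles has one. Theorem 3 concerns the Lagrangian and says nothing about convergence of solutions. Theorem 4 holds in a neighbourhood of the flat configurations, whose size depends on the triangulation.

Finally, Step 5 uses four dimensions, because three disjoint edges do not fit into one simplex. In dimension five and above they do, and the argument leaves room for terms that begin at cubic order, as one would expect from Lovelock's theorem. Their classification is left open.
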